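\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title[The space of subgroups of a branch group]{On the space of subgroups of a finitely generated branch group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\rist}{\mathrm{rist}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cb}{\mathrm{rk_{CB}}}
\newcommand{\sub}{\mathrm{Sub}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\comm}{\mathrm{Comm}}
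\newcommand{\ck}{\omega_1^{\mathrm{CK}}}
\newcommand{\grp}[1]{\langle #1 \rangle}

\begin{document}

\begin{abstract}
We determine the space of subgroups up to homeomorphism for all torsion Grigorchuk groups and all torsion GGS groups. It is always the same space, of Cantor--Bendixson rank $\omega$. We also find the optimal bounds on this rank for finitely generated branch groups. The rank is at least $\omega$, and at least $\omega^2$ unless the group is just infinite. It has no countable upper bound, even for just infinite groups. For self-similar groups its largest value is the Church--Kleene ordinal.
\end{abstract}

\maketitle

\section{Introduction}

The subgroups of a countable group $G$ form a compact totally disconnected space $\sub(G)$, the Chabauty space of $G$. Cornulier, Guyot, and Pitsch \cite{CGP10} classified these spaces up to homeomorphism for abelian groups. For other groups one usually aims at the perfect kernel and the Cantor--Bendixson rank; see \cite{BGK15} for lamplighter groups and \cite{AG23} for many groups acting on trees or hyperbolic spaces.

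Answering a question of Grigorchuk, Skipper and Wesolek \cite{SW20} proved that the rank is $\omega$ for the first Grigorchuk group and the Gupta--Sidki $3$-group. Their general theorem applies to finitely generated regular branch groups which are just infinite, strongly self-replicating, and LERF, have the congruence subgroup property (CSP), and obey a dichotomy which they call the Grigorchuk--Nagnibeda alternative. Francoeur and Leemann \cite{FL25} added the torsion GGS groups to the examples, by proving that these have the subgroup induction property of \cite{GW03,Ga16}. We take up the following question.

\begin{quest}
Does $\sub(G)$ have rank $\omega$ for every finitely generated branch group $G$? For the classical examples, which space is it?
\end{quest}

Let $\mc{Z}$ be the compact subset of $[0,1]$ obtained from the middle-thirds Cantor set by placing a copy of the ordinal $\omega^n+1$ inside each gap of length $3^{-n}$, for every $n\geq 1$.

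\begin{thm}[See Corollary~\ref{cor:examples}]
If $G$ is any of the continuum many torsion Grigorchuk groups, or a torsion GGS group, then $\sub(G)$ is homeomorphic to $\mc{Z}$.
\end{thm}

This is a case of a general theorem, which needs no self-similarity. For a group $H$ acting on a rooted tree and a vertex $v$, let $H_v$ be the group that the stabilizer of $v$ in $H$ induces on the subtree below $v$.

\begin{defn}
A subgroup $H$ of a branch group $G$ is \textbf{infra-direct} if $|G_v:H_v|<\infty$ for all vertices $v$ of some level. The group $G$ obeys the \textbf{Grigorchuk--Nagnibeda alternative} if each finitely generated $H\leq G$ either (a) has $H_v$ finite for some $v$, or (b) is infra-direct. The \textbf{depth} of $H\leq G$ is the supremum of the $d$ for which there is a chain $G\geq L_0>\dots>L_d=H$ with every index $|L_i:L_{i+1}|$ infinite.
\end{defn}

For self-replicating groups these notions agree with those of \cite{SW20}.

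\begin{thm}[See Theorems~\ref{thm:rank} and \ref{thm:homeo}]\label{thm:main_intro}
Let $G$ be a finitely generated just infinite branch group that obeys the Grigorchuk--Nagnibeda alternative.
\begin{enumerate}
\item The space $\sub(G)$ has rank $\omega$. The points outside its perfect kernel are the infra-direct subgroups, and the rank of each is its depth.
\item The space $\sub(G)$ is homeomorphic to $\mc{Z}$ if and only if $G$ is LERF.
\end{enumerate}
\end{thm}

Part (1) is the theorem of Skipper and Wesolek with four hypotheses removed: regular branch, strongly self-replicating, LERF, and the CSP. Part (2) determines the space for every group that their theorem covers. Our other results show that neither just infiniteness nor the alternative can be removed.

\begin{thm}[See Theorem~\ref{thm:lower}]
For every finitely generated branch group $G$, the rank of $\sub(G)$ is at least $\omega$. If $G$ is not just infinite, it is at least $\omega^2$.
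\end{thm}

For example, the Hanoi towers group is not just infinite \cite{BSZ12}, so its space of subgroups has rank at least $\omega^2$.

\begin{thm}[See Corollary~\ref{cor:universal}]\label{thm:universal_intro}
Every compact metrizable totally disconnected space is homeomorphic to a clopen subset of $\sub(G)$ for some finitely generated just infinite branch group $G$ with the CSP. The ranks of $\sub(G)$ for such $G$ are unbounded in $\omega_1$, and they include every countable admissible ordinal.
\end{thm}

We write $\ck$ for the Church--Kleene ordinal, the least non-computable ordinal.

\begin{thm}[See Corollary~\ref{cor:ck}]\label{thm:ck_intro}
If $G$ is a finitely generated self-similar branch group, then $\omega\leq\cb(\sub(G))\leq\ck$. Both bounds are attained by just infinite, strongly self-replicating regular branch groups with the CSP.
\end{thm}

We do not determine the exact set of ordinals that occur. Also, our examples of large rank are not LERF, and we do not know whether a finitely generated just infinite LERF branch group can have rank above $\omega$.

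The proof of Theorem~\ref{thm:main_intro}(1) follows the plan of \cite{SW20}, with supports in the boundary taking the place of their systems of leaf sets. It draws on the structure of almost normal subgroups \cite{GaW14} and is related to the theory of block subgroups \cite{GLN21,FGLN25}. The groups in Theorems~\ref{thm:universal_intro} and \ref{thm:ck_intro} are of the kind introduced by Neumann \cite{Ne86} and Segal \cite{Se01}. The closest precedent is due to Petschick \cite{Pe25}, who, building on \cite{KS24}, transfers maximal subgroups from a directed group to the branch group that it helps generate. We transfer a whole interval of subgroups. The Rips construction was used to produce open subsets of Chabauty spaces in \cite{AG23}.

\section{Preliminaries}

\subsection{The Cantor--Bendixson derivative}

Let $Z$ be a compact metrizable space. Put $Z^0=Z$, let $Z^{\alpha+1}$ be the set of non-isolated points of $Z^\alpha$, and take intersections at limit ordinals. The \textbf{rank} $\cb(Z)$ is the least $\alpha$ with $Z^\alpha=Z^{\alpha+1}$, and this $Z^\alpha$ is the \textbf{perfect kernel}. It consists of the points with no countable neighborhood. A point $z\in Z^\beta\setminus Z^{\beta+1}$ has rank $\cb(z)=\beta$. Ranks of points can be computed in any open subset.

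\begin{lem}\label{lem:unique}
Let $Z$ be compact, metrizable, and totally disconnected. Suppose that $Z^\omega$ is non-empty and perfect, and that every open set meeting $Z^\omega$ contains points of arbitrarily large finite rank. Then $Z$ is homeomorphic to $\mc{Z}$.
\end{lem}
\begin{proof}
The space $\mc{Z}$ satisfies the hypotheses. For clopen sets $U\subseteq Z$ and $V\subseteq\mc{Z}$, write $U\sim V$ if both meet the perfect kernels, or if neither does and they are homeomorphic. By Vaught's back-and-forth criterion \cite{Ko89} and symmetry, it is enough to show that if $U\sim V$ and $U=U_1\sqcup U_2$, then $V=V_1\sqcup V_2$ with $U_i\sim V_i$.

This is clear if $U$ misses the kernel. If both $U_i$ meet it, we use that the kernel of $\mc{Z}$ is perfect. Suppose finally that $U_2$ meets the kernel and $U_1\neq\emptyset$ does not. By compactness, the points of $U_1$ have a largest rank $r<\omega$, attained at finitely many points, say $k$. By the Mazurkiewicz--Sierpi\'nski theorem, $(r,k)$ determines $U_1$ up to homeomorphism. The set $V$ contains a point of rank $r+1$, and hence infinitely many of rank $r$. Take $V_1$ to be a sufficiently small clopen neighborhood of $k$ of them.
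\end{proof}

\subsection{The Chabauty space}

The basic open sets of $\sub(G)$ are the sets $\{L\mid C\subseteq L,\ A\cap L=\emptyset\}$ with $A,C\subseteq G$ finite. We write $\sub(G;H)$ for the set of subgroups of $G$ that contain $H$. It is closed, and it is clopen if $H$ is finitely generated. A subgroup is \textbf{separable} if it is an intersection of finite index subgroups, and $G$ is \textbf{LERF} if its finitely generated subgroups are separable.

\begin{lem}\label{lem:chain}
Let $(L_\beta)_{\beta\leq\alpha}$ be a decreasing chain of separable subgroups of a countable group $G$, with $|L_\beta:L_\gamma|=\infty$ whenever $\beta<\gamma$. Then $L_\alpha\in\sub(G)^\alpha$.
\end{lem}
\begin{proof}
We use induction on $\alpha$. Write $L_\alpha$ as the intersection of a decreasing sequence of finite index subgroups $O_j$, and fix $\beta<\alpha$. The chain $(L_\gamma\cap O_j)_{\gamma\leq\beta}$ satisfies the hypotheses, so $L_\beta\cap O_j\in\sub(G)^\beta$. These subgroups differ from $L_\alpha$ and converge to it. Thus $L_\alpha\in\sub(G)^{\beta+1}$ for all $\beta<\alpha$.
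\end{proof}

\subsection{Branch groups}

Given finite alphabets $X_0,X_1,\dots$ with at least two letters each, let $T$ be the rooted tree of words $x_0\dots x_{n-1}$ with $x_i\in X_i$. Its boundary $\partial T$ is the space of rays, and the \textbf{cylinder} of a vertex is the set of rays through it. The \textbf{section} $g_v$ of $g\in\Aut(T)$ is defined by $g(vw)=g(v)g_v(w)$, so that $H_v=\{h_v\mid h\in\st_H(v)\}$. If $H_v$ is finite, or of finite index in $G_v$, the same is true at the descendants of $v$.

For $G\leq\Aut(T)$, the group $\rist_G(v)$ consists of the elements that act only below $v$. We identify it with its group of sections at $v$ when convenient. The direct product of these groups over level $n$ is $\rist_G(n)$, and $\st_G(n)$ is the pointwise stabilizer of level $n$. The group $G$ is \textbf{branch} if it is transitive on each level and each $\rist_G(n)$ has finite index. It has the \textbf{CSP} if each finite index subgroup contains some $\st_G(n)$.

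When all alphabets are equal, $G$ is \textbf{self-similar} if it contains the sections of its elements. Such a $G$ is \textbf{strongly self-replicating} if $\st_G(|v|)_v=G$ for all $v$. A level-transitive self-similar group is \textbf{regular branch} if it has a finite index normal subgroup $K$ with $K\leq\rist_K(v)$ for all $v$, under the above identification.

We use the following standard facts about a finitely generated branch group $G$; see \cite[Theorem 4 and its proof]{Gr00} and \cite{BGS03}.
\begin{enumerate}[(B1)]
\item If $N\leq G$ moves a vertex $w$ and is normalized by $V\leq\rist_G(w)$, then $V'\leq N$. Every non-trivial normal subgroup of $G$ contains some $\rist_G(n)'$.
\item No $\rist_G(v)$ is virtually abelian. The group $G$ is just infinite if and only if every $\rist_G(v)$ has finite abelianization.
\item Every finite index subgroup of $\rist_G(v)$ is finitely generated and satisfies the maximal condition on normal subgroups.
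\end{enumerate}
For (B3), note that proper quotients of $G$ are virtually abelian by (B1), so $G$ satisfies the maximal condition on normal subgroups. This condition passes to finite index subgroups \cite{Wi70} and to quotients, and $\rist_G(v)$ is a quotient of $\rist_G(|v|)$.

\section{Infra-direct products in branch groups}

In this section $G$ is a finitely generated branch group. Given a level $n$ with vertices $v_1,\dots,v_m$, put $R_i=\rist_G(v_i)$ and $R=R_1\times\dots\times R_m$. For $L\leq G$, let $L^{(i)}$ be the projection of $L\cap(R_i\times\dots\times R_m)$ to $R_i$. These groups are the factors of a normal series of $L\cap R$, so for $L\leq M$ we have
\begin{equation}\label{eq:index}
|M\cap R:L\cap R|=\prod_{i=1}^m|M^{(i)}:L^{(i)}|.
\end{equation}
When an infra-direct subgroup $H$ is given, we take $n$ to be a level as in the definition. The projection $U_i$ of $H\cap R$ to $R_i$ then has finite index in $R_i$. Every $L\geq H$ is again infra-direct, and $U_i$ normalizes $L^{(i)}$.

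\subsection{A lower bound}

\begin{lem}\label{lem:fg}
An infra-direct subgroup $H$ is finitely generated and lies outside the perfect kernel of $\sub(G)$.
\end{lem}
\begin{proof}
Let $H_{\leq i}$ be the projection of $H\cap R$ to $R_1\times\dots\times R_i$. The kernel of $H_{\leq i}\to H_{\leq i-1}$ is $H^{(i)}$, which by (B3) is the normal closure in $U_i$ of a finite set. This set, together with lifts of generators of $U_i$ and of $H_{\leq i-1}$, generates $H_{\leq i}$. By induction $H\cap R$ is finitely generated, and so is $H$. The same holds for each subgroup containing $H$, so $\sub(G;H)$ is a countable neighborhood of $H$.
\end{proof}

\begin{thm}\label{thm:lower}
For any finitely generated branch group $G$, $\cb(\sub(G))\geq\omega$. If $G$ is not just infinite, then $\cb(\sub(G))\geq\omega^2$.
\end{thm}
\begin{proof}
Fix a level with $m$ vertices, and identify each $R_i$ with $P=R_1$ by conjugation. For normal subgroups $N_2,\dots,N_m$ of $P$, put
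\[
D(N_2,\dots,N_m)=\{(x_1,\dots,x_m)\in R\mid x_1^{-1}x_i\in N_i\text{ for }i\geq 2\}.
\]
This subgroup is infra-direct, and it is separable if every $P/N_i$ is residually finite. Lowering the $N_i$ from $P$ to $1$, one at a time, gives a chain as in Lemma~\ref{lem:chain} with $\alpha=m-1$. By Lemma~\ref{lem:fg}, the diagonal $D(1,\dots,1)$ lies outside the perfect kernel, and its rank is at least $m-1$. Since $m$ is unbounded, the first claim follows.

If $G$ is not just infinite, some $\rist_G(v)$ maps onto $\Zb$. The product of the rigid stabilizers of the descendants of $v$ on a given level has finite index in $\rist_G(v)$. Hence $\rist_G(w)$ maps onto $\Zb$ whenever $|w|\geq|v|$. Let $M_k\trianglelefteq P$ be the product of the groups $\rist_G(w)'$ over the vertices $w$ of level $k$ below $v_1$. The $M_k$ decrease, and the groups $P/M_k$ are finitely generated and virtually abelian, with torsion-free ranks tending to infinity. Passing to a subsequence, we may assume that $|M_k:M_{k+1}|=\infty$ for all $k$. Now lower each $N_i$ in turn through all the $M_k$ and then to $1$. Lemma~\ref{lem:chain} shows that the diagonal has rank at least $\omega\cdot(m-1)$.
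\end{proof}

\subsection{Structure results}

Assume now that $G$ is also just infinite. For $N\leq G$, let $\supp(N)$ be the open set of rays moved by $N$. For $C\subseteq\partial T$, let $G[C]$ be the group of elements of $G$ that fix all rays outside $C$.

\begin{lem}\label{lem:support}
Let $U\leq G$ have finite index. There are only finitely many $U$-invariant open subsets of $\partial T$, and they are clopen. If $U$ normalizes $N\leq G$, then $N$ has finite index in $G[\supp(N)]$.
\end{lem}
\begin{proof}
The number of $U$-orbits on a level is at most $|G:U|$, so it is constant from some level on. Every invariant open set is then a union of cylinders of that level.

In particular $\supp(N)$ is compact, so it is the union of the cylinders of a set $W$ of vertices, all on one level $k$ and all moved by $N$. For $w$ on level $k$, let $V_w$ be the intersection of $\rist_G(w)$ with the normal core of $U$. The product of all the $V_w'$ is normal in $G$ and non-trivial by (B2), so it has finite index. Thus $V_w'$ has finite index in $\rist_G(w)$. By (B1), $N$ contains $V_w'$ for $w\in W$. Finally, $\prod_{w\in W}\rist_G(w)=\rist_G(k)\cap G[\supp(N)]$ has finite index in $G[\supp(N)]$.
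\end{proof}

\begin{prop}\label{prop:infra}
If $H\leq G$ is infra-direct, then $H$ has finite depth, has finite index in its commensurator $\comm_G(H)$, and is separable.
\end{prop}
\begin{proof}
For $L\geq H$ put $C_i(L)=\supp(L^{(i)})$. The finite index subgroup $U_1\times\dots\times U_m$ of $G$ normalizes each $L^{(i)}$. By Lemma~\ref{lem:support}, the sets $C_i(L)$ are clopen and range over a finite collection, and $L^{(i)}$ has finite index in $G[C_i(L)]$. In view of \eqref{eq:index},
\begin{equation}\label{eq:same}
H\leq L\leq M\ \text{ and }\ C_i(L)=C_i(M)\text{ for all }i\quad\Longrightarrow\quad |M:L|<\infty.
\end{equation}
Each step of infinite index in a chain above $H$ therefore enlarges some $C_i$. This bounds the depth.

Put $J=\comm_G(H)$, and suppose that $C_i(J)\neq C_i(H)$. Some $x\in J\cap(R_i\times\dots\times R_m)$ then moves a vertex $w$ below $v_i$ whose cylinder misses $C_i(H)$. The elements $h\in H\cap R$ with $xhx^{-1}\in H$ form a finite index subgroup of $H\cap R$. We may therefore choose such an $h$ whose $i$-th coordinate is a non-trivial element of $\rist_G(w)$. The commutator $xhx^{-1}h^{-1}$ lies in $H\cap(R_i\times\dots\times R_m)$ and acts as $h^{-1}$ below $w$. This contradicts the choice of $w$, so $|J:H|<\infty$ by \eqref{eq:same}.

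Choose $k\geq n$ so that $C=\bigcup_iC_i(H)$ is a union of cylinders of level $k$. Write $\rist_G(k)=E\times F$, where $E$ is supported in $C$ and $F$ in its complement. Put $\wt H=H\cap\rist_G(k)$, and let $\pi$ be the projection to $E$. The first non-trivial coordinate of a non-trivial element of $H\cap R$ lies in some $H^{(i)}$, so it moves a point of $C$. Hence $\wt H\cap F=1$. Also $\pi(\wt H)^{(i)}$ contains $\wt H^{(i)}$, which has finite index in $G[C_i(H)]$. By \eqref{eq:index}, $\pi(\wt H)$ has finite index in $E$. As $F$ is residually finite, $\wt H$ is the intersection of the finite index subgroups $\wt HF_0$, where $F_0$ ranges over the finite index normal subgroups of $F$. Thus $\wt H$ is closed in the profinite topology of $G$. So is $H$, being a finite union of cosets of $\wt H$.
\end{proof}

\section{On the Grigorchuk--Nagnibeda alternative}

We treat the two cases separately. Again $G$ is a finitely generated branch group.

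\subsection{Subgroups with a finite section group: Case (a)}

\begin{lem}\label{lem:approx}
Let $H\leq G$, and let $Y$ be an $H$-invariant subset of a level with $H_y$ finite for all $y\in Y$. For large $k$, let $D_k$ be the product of the groups $\rist_G(u)$ over the vertices $u$ of level $k$ below $Y$. Then $\bigcap_kHD_k=H$.
\end{lem}
\begin{proof}
The group $H$ acts through a finite group on the union $\Omega$ of the subtrees below $Y$. Suppose that $g=h_kd_k$ for all large $k$, with $h_k\in H$ and $d_k\in D_k$. All the $h_k$ agree with $g$ outside $\Omega$, and infinitely many of them agree with one another on $\Omega$. These are equal to a single $h\in H$, and $h^{-1}g\in\bigcap_kD_k=1$.
\end{proof}

\begin{prop}\label{prop:finite_section}
If $H\leq G$ has $H_v$ finite for some $v$, then $H$ is in the perfect kernel of $\sub(G)$. If moreover $H$ is finitely generated and $G$ is LERF, then every neighborhood of $H$ contains infra-direct subgroups of arbitrarily large depth.
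\end{prop}
\begin{proof}
Choose a vertex $w$ below $v$ whose stabilizer in the finite group $H_v$ is as small as possible. This stabilizer fixes every descendant of $w$, so $H_w=1$. Hence $\st_H(w)$ centralizes $\rist_G(w)$. For $K\leq\rist_G(w)$, the $H$-conjugates of $K$ therefore generate a direct product with one factor below each vertex of the orbit $Hw$. It follows that
\begin{equation}\label{eq:recover}
\grp{H,K}_w=K.
\end{equation}

Apply Lemma~\ref{lem:approx} with $Y=Hw$. Any neighborhood of $H$ contains, for some $k$, all subgroups between $H$ and $HD_k$. Choose infinitely many pairwise incomparable vertices below $w$, all of level at least $k$. For each subset of these vertices, let $K$ be generated by their rigid stabilizers. By \eqref{eq:recover}, the groups $\grp{H,K}$ are continuum many distinct points of the neighborhood.

Under the additional hypotheses, a given neighborhood of $H$ contains all subgroups between $H$ and some finite index subgroup $O\geq H$. Let $N$ be the normal core of $O$, and put $N_{[u]}=N\cap\rist_G(u)$. Let $u_1,\dots,u_m$ be the descendants of $w$ on a level $k$, and identify the groups $N_{[u_i]}$ by conjugation. Let $K_j\leq\prod_iN_{[u_i]}$ consist of the tuples whose first $j$ coordinates agree. Let $E$ be the product of the $N_{[u]}$ over the vertices $u$ of level $k$ that are not below $Hw$. The groups $L_j=\grp{H,K_j}E$ lie between $H$ and $O$ and are infra-direct. By \eqref{eq:recover}, $(L_j)_w=K_j$, so $|L_j:L_{j+1}|=\infty$. Thus $\depth(L_m)\geq m-1$, and $m$ grows with $k$.
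\end{proof}

\subsection{Infra-direct subgroups: Case (b)}

\begin{prop}\label{prop:depth}
If $G$ is just infinite and $H\leq G$ is infra-direct, then $\cb(H)=\depth(H)<\omega$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:infra}, $d=\depth(H)$ is finite and all subgroups containing $H$ are separable. Lemma~\ref{lem:chain} gives $\cb(H)\geq d$.

For the other inequality we use induction on $d$. The set $\sub(G;H)$ is open by Lemma~\ref{lem:fg}. Its members that contain $H$ with finite index lie in $\comm_G(H)$, so there are finitely many of them. All its other members have depth less than $d$, and hence rank less than $d$. Therefore $\cb(H)\leq d$.
\end{proof}

\section{The structure of $\sub(G)$}

\begin{thm}\label{thm:rank}
Let $G$ be a finitely generated just infinite branch group that obeys the Grigorchuk--Nagnibeda alternative. A subgroup $H$ lies outside the perfect kernel of $\sub(G)$ if and only if it is infra-direct, and then $\cb(H)=\depth(H)<\omega$. The rank of $\sub(G)$ is $\omega$.
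\end{thm}
\begin{proof}
If $H$ is not infra-direct, then neither is any of its finitely generated subgroups. These lie in the perfect kernel by the alternative and Proposition~\ref{prop:finite_section}, and $H$ is a limit of them. The rest follows from Proposition~\ref{prop:depth} and Theorem~\ref{thm:lower}.
\end{proof}

\begin{thm}\label{thm:homeo}
For $G$ as in Theorem~\ref{thm:rank}, $\sub(G)$ is homeomorphic to $\mc{Z}$ if and only if $G$ is LERF.
\end{thm}
\begin{proof}
Suppose that $G$ is LERF. By Theorem~\ref{thm:rank}, $\sub(G)^\omega$ is the perfect kernel, and it contains the trivial subgroup. An open set that meets it contains a finitely generated subgroup with a finite section group. By Propositions~\ref{prop:finite_section} and \ref{prop:depth}, it contains points of arbitrarily large finite rank. Lemma~\ref{lem:unique} applies.

Conversely, the isolated points are dense in $\mc{Z}$. Those of $\sub(G)$ are the subgroups of depth zero, which are the finite index subgroups. If they are dense, then for $H$ finitely generated and $g\notin H$, the open set $\{L\geq H\mid g\notin L\}$ contains one. Hence $G$ is LERF.
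\end{proof}

A branch group $G$ has the \textbf{weak subgroup induction property} \cite{GLN21,FL25} if for each finitely generated $H\leq G$ there is a level on which every $H_v$ is finite or of finite index in $G_v$.

\begin{cor}\label{cor:sip}
If a finitely generated branch group $G$ has the weak subgroup induction property, then $G$ is LERF and $\sub(G)$ is homeomorphic to $\mc{Z}$.
\end{cor}
\begin{proof}
The alternative clearly holds. As observed in \cite{FL25}, $G$ is torsion, because by (B2) no cyclic group has finite index in $G_v$. By (B2) again, $G$ is just infinite. Given a finitely generated $H$, take a level as in the definition, and let $Y$ be the set of its vertices $v$ with $H_v$ finite. The groups $HD_k$ of Lemma~\ref{lem:approx} are infra-direct, and so separable by Proposition~\ref{prop:infra}. Their intersection is $H$. Thus $G$ is LERF, and Theorem~\ref{thm:homeo} applies.
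\end{proof}

\section{Branch groups of large rank}

We first copy an interval of subgroups of a group $Q$ into a branch group, and then construct suitable groups $Q$.

\subsection{Layered groups}

Here every alphabet $X_n$ has at least $168$ letters, three of which are called $0,1,2$. Let $T_n$ be the tree defined by $X_n,X_{n+1},\dots$, and let $A_n=\Alt(X_n)$ act on $T_n$ by changing the first letter. For a vertex $u$, let $\iota_u(g)$ be the automorphism that acts as $g$ below $u$ and trivially elsewhere.

Call a sequence of groups $K_n\leq\Aut(T_n)$ \textbf{layered} if each $K_n$ is finitely generated and perfect and $K_n=K_{n+1}\wr A_n$. In this case $\rist_{K_0}(n)=\st_{K_0}(n)$ is perfect. By (B1), $K_0$ is a just infinite branch group with the CSP. If the sequence is constant, then $K_0$ is also strongly self-replicating and regular branch.

Given homomorphisms $\rho_n\colon Q\to\Aut(T_{n+1})$ and a letter $z\neq1$, we define homomorphisms $\theta_n\colon Q\to\Aut(T_n)$, said to be \textbf{directed along $z$}, by
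\[
\theta_n(q)=\iota_z(\theta_{n+1}(q))\,\iota_1(\rho_n(q)).
\]
Call a ray \textbf{null} if its letters are eventually $0$. Call a group \textbf{tame} if the sections of each element along each null ray are eventually trivial. A tame group preserves the set of null rays, and a group generated by tame subgroups is tame.

\begin{lem}\label{lem:base}
For any choice of alphabets there is a layered sequence of tame groups. For any $d\geq3$ there is, over some alphabet, a constant layered sequence of tame groups containing $\SL_d(\Zb)$.
\end{lem}
\begin{proof}
The $(2,3,7)$ triangle group $\Delta$ is perfect and maps onto $\Alt(k)$ for all $k\geq168$ \cite{Co80}. Let $\tau_n$ be directed along $2$ and defined by surjections $\Delta\to A_{n+1}$. For the first claim, put $K_n=\grp{A_n,\tau_n(\Delta)}$.

For the second, we use the finitely generated perfect group $S=\Zb^d\rtimes\SL_d(\Zb)$. Its affine action on $2$-adic vectors is a faithful action on the words in the digit set $Y=\{0,1\}^d$. The first level sections of $x\mapsto Mx+b$ have the form $x\mapsto Mx+b'$, and every element of $S$ occurs as such a section. Choose an alphabet $X\supseteq Y$ with $|X|\geq 2|Y|+168$ and $0,1,2\notin Y$. Let $S$ act on a word in $X$ through its longest prefix in $Y$. Since $S$ is perfect, it induces even permutations of $X$. Use the same surjection $\Delta\to\Alt(X)$ on all levels, and put $K_n=\grp{A_n,\tau_n(\Delta),S}$.

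In both cases $K_n$ is finitely generated, perfect, tame, and contained in $K_{n+1}\wr A_n$. Multiplying elements of $\tau_n(\Delta)$ and $S$ by elements of $A_n$, we obtain a set $\Sigma\subseteq\st_{K_n}(1)$ whose first level sections generate $K_{n+1}$. Each element of $\Sigma$ has at most $\max(2,|Y|)$ non-trivial first level sections, where $Y=\emptyset$ in the first case. It follows that $\{k\in K_{n+1}\mid\iota_0(k)\in K_n\}$ is normal in $K_{n+1}$.

Let $g$ and $h$ be sections of two elements of $\Sigma$. Conjugating these elements by $A_n$, we may place $g$ and $h$ at the letter $0$ and all their other non-trivial sections at distinct letters. The commutator of the conjugates is $\iota_0([g,h])$. The normal subgroup above therefore contains $K_{n+1}'=K_{n+1}$, and $K_n=K_{n+1}\wr A_n$.
\end{proof}

\begin{prop}\label{prop:transfer}
Let $(K_n)$ be a layered sequence of tame groups, let $\wt Q$ be a finitely generated perfect group, and let $\rho_n\colon\wt Q\to K_{n+1}$ be homomorphisms. Let $\theta_n$ be the associated homomorphisms directed along $0$. Put
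\[
G_n=\grp{K_n,\theta_n(\wt Q)},\qquad Z=\{q\mid\rho_n(q)=1\text{ for all large }n\},\qquad Q=\wt Q/Z.
\]
Then $(G_n)$ is layered. If $P_0\leq Q$ is finitely generated and all members of $\sub(Q;P_0)$ are perfect, then $\sub(Q;P_0)$ is homeomorphic to a clopen subset of $\sub(G_0)$.
\end{prop}
\begin{proof}
The group $G_n$ lies in $G_{n+1}\wr A_n$ and contains $K_{n+1}\wr A_n$. It thus contains $\iota_0(\theta_{n+1}(q))$ for all $q$, and so $G_n=G_{n+1}\wr A_n$.

Write $G=G_0$, $K=K_0$, and $\theta=\theta_0$. The elements $\theta(q)$ and $\iota_{0^n}(\theta_n(q))$ differ by an element of $K$. Moreover, $K$ can move $0^n$ to any vertex $u$ of level $n$ with trivial section. Hence, for $L\geq K$,
\begin{equation}\label{eq:move}
\theta(q)\in L\iff\iota_u(\theta_{|u|}(q))\in L.
\end{equation}
In particular $\theta(Z)\leq K$. For $P\leq Q$ let $G(P)=\grp{K,\theta(q)\mid qZ\in P}$, and for $L\geq K$ let $P(L)=\theta^{-1}(L)/Z$. The group $G(P_0)$ is finitely generated, so $\sub(G;G(P_0))$ is clopen. The map $L\mapsto P(L)$ is continuous. It is enough to show that it is a bijection from $\sub(G;G(P_0))$ to $\sub(Q;P_0)$.

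The group $G$ preserves the null rays. For $g\in G$ and a null ray $\xi$, there is $q\in\wt Q$ such that the section of $g$ at the level $n$ vertex of $\xi$ is $\theta_n(q)$ for all large $n$. Indeed, this holds for the generators by tameness, and it passes to products. The \textbf{germ} $\gamma(g,\xi)=qZ$ is well defined, and
\[
\gamma(gh,\xi)=\gamma(g,h(\xi))\,\gamma(h,\xi).
\]
Elements of $K$ have trivial germs. The germ of $\theta(q)$ is $qZ$ at $0^\infty$ and trivial elsewhere. So all germs of $G(P)$ lie in $P$, and $P(G(P))=P$.

Now let $L\geq G(P_0)$, and let $P$ be the set of all germs of elements of $L$. As $K$ is transitive on null rays, $P$ is a subgroup. It contains $P_0$, so it is perfect. We show that $L=G(P)$, which finishes the proof.

Write $g\in L$ as $s_l\cdots s_1$ with $s_i\in K\cup\theta(\wt Q)$. The section of $g$ at a vertex $u$ of level $n$ lies in $K_n$, unless $u$ is on one of the finitely many null rays $(s_{i-1}\cdots s_1)^{-1}(0^\infty)$. For large $n$, the exceptional sections are $\theta_n(q_u)$, where $q_uZ$ is the germ of $g$ on that ray. Since $K$ is layered, multiplying $g$ by elements of $K$ gives
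\[
g'=\prod_u\iota_{u0}(\theta_{n+1}(q_u))\in L,
\]
where $u$ runs over the exceptional vertices. By \eqref{eq:move}, $g\in G(P)$. Thus $L\leq G(P)$.

Next, divide $g'$ by its conjugate under $\iota_u(\alpha)$, where $\alpha\in A_n$ sends $0$ to a letter $x\neq0$. Then conjugate by $K$ to move $u$. Every non-trivial germ of $g$ occurs among the $q_uZ$. So for each $qZ\in P$, all large $n$, all $u$ of level $n$, and all $x\neq0$, we obtain
\[
\iota_{u0}(\theta_{n+1}(q))\,\iota_{ux}(\theta_{n+1}(q))^{-1}\in L.
\]
The commutator of such elements, for $(q,x)=(q_1,1)$ and $(q_2,2)$, is $\iota_{u0}(\theta_{n+1}([q_1,q_2]))$. By \eqref{eq:move}, $P(L)\geq P'=P$, and hence $L\geq G(P)$.
\end{proof}

\subsection{Intervals of perfect subgroups}

For a countable linear order $\mc{L}$, let $I(\mc{L})\subseteq\{0,1\}^{\mc{L}}$ be the space of its initial segments. Every non-empty compact metrizable totally disconnected space has this form, because countable Boolean algebras are interval algebras \cite{Ko89}.

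\begin{lem}\label{lem:module}
For every countable linear order $\mc{L}$ there are finitely generated groups $\Lambda\leq H$ such that all members of $\sub(H;\Lambda)$ are perfect and $I(\mc{L})$ is homeomorphic to a clopen subset of $\sub(H;\Lambda)$. The relations of $H$ are computably enumerable relative to $\mc{L}$.
\end{lem}
\begin{proof}
Placing a copy of $\omega+1$ above $\mc{L}$ embeds $I(\mc{L})$ as a clopen set. We may therefore assume that $\mc{L}=(\Nb,\prec)$ has a greatest element. Let $W$ be the $\mathbb{F}_2$-vector space with basis $(e_{l,n})_{l,n\in\Nb}$. Define operators by
\[
se_{l,n}=e_{l,n+1},\qquad te_{l,n+1}=e_{l,n},\qquad de_{l,l}=e_{l,l},\qquad fe_{l,n}=e_{n,0}\ \text{ if }n\prec l,
\]
with all remaining basis vectors sent to zero. Let $\mc{R}$ be the unital algebra they generate.

The operator $s^n(1-st)t^n$ projects onto the span of the basis vectors with second index $n$. Suppose that $e_{l,n}$ occurs in a vector of a submodule. Projecting, shifting, and applying $d$ shows that the submodule contains $e_{l,l}$, and hence $e_{l,k}$ for all $k$. In view of $f$, the submodules are exactly the spaces $W_I=\mathrm{span}\{e_{l,n}\mid l\in I,\ n\in\Nb\}$ with $I\in I(\mc{L})$. In particular $W$ is a cyclic module.

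Let $\Lambda$ have generators $x_{ij}(r)$, for distinct $i,j\in\{1,2,3\}$ and $r\in\{1,s,t,d,f\}$, and relations $x_{ij}(r)=[x_{ik}(r),x_{kj}(1)]$ for distinct $i,j,k$. This group is finitely presented and perfect. It acts on $W^3$ by elementary matrices, which generate the algebra $M_3(\mc{R})$. The invariant subgroups of $W^3$ are thus the $W_I^3$, and $[W_I^3,\Lambda]=W_I^3$.

The group $H=W^3\rtimes\Lambda$ is finitely generated. The subgroups containing $\Lambda$ are the perfect groups $W_I^3\rtimes\Lambda$, and they depend continuously on $I$. The last claim holds because the action is computable from $\prec$.
\end{proof}

We also need the Rips construction \cite{Ri82}, with a perfect kernel.

\begin{lem}\label{lem:rips}
Let $H=\grp{x_1,\dots,x_r\mid R_1,R_2,\dots}$, and let $H_j$ be defined by the first $j$ relators. There are finitely presented $C'(1/6)$ groups $\Gamma_j$ on generators $x_1,\dots,x_r,y,z$, each obtained from the previous one by adding a relator, such that $\grp{y,z}$ is a perfect normal subgroup of $\Gamma_j$ with quotient $H_j$. Each $\Gamma_j$ embeds in some $\SL_d(\Zb)$.
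\end{lem}
\begin{proof}
We may assume that the $R_j$ are reduced and non-empty. Let $u$ run through the words $x_i^{\pm1}yx_i^{\mp1}$, $x_i^{\pm1}zx_i^{\mp1}$, $y$, $z^{-1}$, and $R_1,R_2,\dots$. To each attach the relator
\[
u\prod_{k=n_u+1}^{n_u+100}yz^{2k}y^{-1}z^{-2k},
\]
where $n_u\geq100|u|$ and the ranges of $k$ are pairwise disjoint. Let $\Gamma_j$ use the relators up to the one attached to $R_j$. Then $N=\grp{y,z}$ is normal, $\Gamma_j/N=H_j$, and $y,z\in N'$.

A word $y^{\pm1}z^ly^{\mp1}$ with $l\neq0$ occurs at most once among the cyclic relators and their inverses, so no piece contains one. Pieces of the relator attached to $u$ are therefore shorter than $20n_u$, while its length exceeds $400n_u$. This gives $C'(1/6)$. Finitely presented $C'(1/6)$ groups are hyperbolic and cubulated \cite{Wi04}, hence virtually special \cite{Ag13}, hence linear over $\Zb$ \cite{HW08}.
\end{proof}

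\subsection{Realization}

\begin{thm}\label{thm:realize}
For every countable linear order $\mc{L}$ there is a finitely generated just infinite branch group $G$ with the CSP such that $I(\mc{L})$ is homeomorphic to a clopen subset of $\sub(G)$. If $\mc{L}$ is computable from an oracle $x$, the action of $G$ on its tree can be taken computable from $x$. If $\mc{L}$ is computable, $G$ can be taken to be a strongly self-replicating regular branch group.
\end{thm}
\begin{proof}
Take $\Lambda\leq H$ from Lemma~\ref{lem:module}. Suppose that $Q\to H$ is a surjection with finitely generated perfect kernel, and let $P_0$ be the preimage of $\Lambda$. Then $P_0$ is finitely generated, and $\sub(Q;P_0)$ is homeomorphic to $\sub(H;\Lambda)$ and consists of perfect groups. It is therefore enough to realize some such $Q$ in Proposition~\ref{prop:transfer}.

Apply Lemma~\ref{lem:rips} to $H$, and let $Q$ be the direct limit of the $\Gamma_j$. Since $H$ is perfect, so is $H_{j_0}$ for some $j_0$, and then so is $\wt Q=\Gamma_{j_0}$. The group $\Gamma_{j_0+n}$ is residually finite. Choose a finite quotient in which all its non-trivial elements of length at most $n$ survive. Embed this quotient in $A_{n+1}$, for a large enough alphabet $X_{n+1}$. This defines $\rho_n\colon\wt Q\to A_{n+1}\leq K_{n+1}$, where $(K_n)$ is given by Lemma~\ref{lem:base}. An element of $\wt Q$ is killed by almost all $\rho_n$ exactly when it dies in $Q$, as required. The word problem of $\Gamma_j$ is solved by Dehn's algorithm, so all choices can be made by searches computable from $x$.

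Now suppose that $\mc{L}$ is computable. By Higman's theorem \cite{Hi61}, $H$ embeds in a finitely presented group $F$. Lemma~\ref{lem:rips} gives a group $\Gamma\leq\SL_d(\Zb)$, with $d\geq3$, that maps onto $F$ with finitely generated perfect kernel. Let $Q=\wt Q$ be the preimage of $H$ in $\Gamma$; it is finitely generated and perfect. Take the constant sequence of Lemma~\ref{lem:base}, and let every $\rho_n$ be the inclusion of $Q$. Then $Z=1$ and the sequence $(G_n)$ is constant.
\end{proof}

Let $\omega_1^x$ be the least ordinal that is not computable from the oracle $x$. We use three classical facts; see also \cite{Sa90}.
\begin{enumerate}[(C1)]
\item A closed subset of $\{0,1\}^{\Nb}$ that is effectively closed relative to $x$ has rank at most $\omega_1^x$ \cite{Kr59}. The Turing jump $x'$ satisfies $\omega_1^{x'}=\omega_1^x$.
\item Some linear order computable from $x$ has an initial segment of type $\omega_1^x$ \cite{Ha68}.
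\item The countable admissible ordinals greater than $\omega$ are exactly the ordinals $\omega_1^x$ \cite{Sa76}.
\end{enumerate}

\begin{lem}\label{lem:exact}
If the generators of a finitely generated group $G\leq\Aut(T)$ act computably from $x$, then $\cb(\sub(G))\leq\omega_1^x$. Equality holds if $\sub(G)$ has a clopen subset homeomorphic to $I(\mc{L})$, with $\mc{L}$ as in \textup{(C2)}.
\end{lem}
\begin{proof}
The word problem of $G$ is computable from $x'$, and $\sub(G)$ is effectively closed relative to the word problem. So (C1) gives the bound. For $\alpha<\omega_1^x$ we have $\omega^\alpha<\omega_1^x$. The initial segments of $\mc{L}$ that omit the element in position $\omega^\alpha$ form a clopen copy of $\omega^\alpha+1$, which has a point of rank $\alpha$.
\end{proof}

\begin{cor}\label{cor:universal}
Every compact metrizable totally disconnected space is homeomorphic to a clopen subset of $\sub(G)$ for some finitely generated just infinite branch group $G$ with the CSP. Every countable admissible ordinal is the rank of $\sub(G)$ for some such $G$.
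\end{cor}
\begin{proof}
Combine Theorem~\ref{thm:realize}, Lemma~\ref{lem:exact}, and (C3). The first Grigorchuk group accounts for the ordinal $\omega$ \cite{SW20}.
\end{proof}

\begin{cor}\label{cor:ck}
Every finitely generated self-similar branch group $G$ satisfies $\omega\leq\cb(\sub(G))\leq\ck$. Both bounds are attained by just infinite, strongly self-replicating regular branch groups with the CSP.
\end{cor}
\begin{proof}
The first level sections of the generators are words in the generators, so $G$ acts computably. The bounds follow from Theorem~\ref{thm:lower} and Lemma~\ref{lem:exact}. The first Grigorchuk group attains the lower bound. For the upper bound, apply Theorem~\ref{thm:realize} to a computable order as in (C2).
\end{proof}

\section{Applications}

Let $a$ be the automorphism of the binary tree that changes the first letter, and let $B$ be the Klein four-group. Fix surjective homomorphisms $\lambda_n\colon B\to\grp{a}$ such that every $b\in B$ is killed by infinitely many $\lambda_n$. For $b\in B$, let $b^{(n)}$ fix the first level and have sections $\lambda_n(b)$ at $0$ and $b^{(n+1)}$ at $1$. Put
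\[
\mc{G}^{(n)}=\grp{a,\ b^{(n)}\mid b\in B}.
\]
The groups $\mc{G}^{(0)}$ are the \textbf{torsion Grigorchuk groups}. They are torsion branch groups, and they fall into continuum many isomorphism classes \cite{Gr84,BGS03}.

For the first Grigorchuk group, the weak subgroup induction property is due to Grigorchuk and Wilson \cite{GW03}. We prove it for the whole family, by folding graphs in the manner of Stallings \cite{St83}.

\begin{thm}\label{thm:grigorchuk}
For every finitely generated $H\leq\mc{G}^{(n)}$ there is a level $k$ on which each $H_v$ is finite or equal to $\mc{G}^{(n+k)}$.
\end{thm}
\begin{proof}
A \textbf{diagram} over $\mc{G}^{(n)}$ is a finite graph, with loops and multiple edges allowed, whose edges are labelled by elements of $\grp{a}\cup B$. A label $b\in B$ is read as $b^{(n)}$. Labels are their own inverses, so edges need no orientation. The products of the labels along the closed paths at a vertex form a subgroup. For a connected diagram its conjugacy class does not depend on the vertex, and we say that the diagram \textbf{represents} the groups in this class. Every finitely generated $H$ is represented by some diagram. Let $c(H)$ be the least possible number of vertices, and call a connected diagram \textbf{minimal} if it attains this number for the groups it represents.

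The following moves preserve the conjugacy class:
\begin{enumerate}[(i)]
\item contracting an edge labelled $1$;
\item identifying the other endpoints of two $a$-edges that start at the same vertex;
\item at a vertex where all labels lie in $B$, multiplying the labels of all non-loop edges by one element of $B$.
\end{enumerate}
Let $D$ be a minimal diagram for $H$ with vertex set $E$, where $|E|\geq2$. By (i), only loops can be labelled $1$. Every vertex $e$ has an $a$-edge, since otherwise (iii) would produce a non-loop edge labelled $1$. By (ii), all $a$-edges at $e$ end at the same vertex $e^*$. The map $e\mapsto e^*$ is an involution of $E$, possibly with fixed points.

Form the double cover of $D$ with vertex set $E\times\{0,1\}$, in which an edge from $e$ to $f$ labelled $g$ lifts to edges from $(e,i)$ to $(f,g(i))$ labelled by the sections $g_i$. Its components represent the first level section groups $H_0$ and $H_1$. The $a$-edges lift to edges labelled $1$ that join $(e,0)$ to $(e^*,1)$. Contracting these and discarding the resulting trivial loops, we get a diagram $D'$ over $\mc{G}^{(n+1)}$ with vertex set $E$. For each edge of $D$ from $e$ to $f$ with label $b\in B$, the diagram $D'$ has
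\[
\text{an edge from $e$ to $f$ labelled $b$, and an edge from $e^*$ to $f^*$ labelled $\lambda_n(b)$,}
\]
and it has no other edges. Thus $c(H_i)\leq c(H)$ for $i=0,1$. If equality holds for some $i$, then $D'$ is connected and minimal, and it represents both $H_0$ and $H_1$.

We claim that on some level $c(H_v)<c(H)$ for all $v$. If not, the iterated diagrams $D',D'',\dots$ are all connected and minimal. Since $D'$ is connected, $D$ has an edge between distinct vertices with a label $b\in B$. This edge persists in all the iterated diagrams. Choose $k$ with $\lambda_{n+k}(b)=1$. The $(k+1)$-st iterate then has an edge labelled $1$ between distinct vertices, contradicting minimality.

By induction on $c(H)$, every ray passes through a vertex $v$ of bounded level with $c(H_v)=1$. Such an $H_v$ is conjugate to a group generated by a subset of $\{a\}\cup B$. This group is all of $\mc{G}^{(n+|v|)}$, or lies in $B$, or is a torsion group generated by at most two involutions. In the last two cases it is finite. The section groups of a finite group are finite, and the first level section groups of $\mc{G}^{(j)}$ equal $\mc{G}^{(j+1)}$. We may therefore pass to a common level.
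\end{proof}

The torsion GGS groups, acting on trees of prime degree, are finitely generated branch groups with the weak subgroup induction property \cite{FL25}. Corollary~\ref{cor:sip} and Theorem~\ref{thm:grigorchuk} now give the following.

\begin{cor}\label{cor:examples}
If $G$ is a torsion Grigorchuk group or a torsion GGS group, then $G$ is LERF and $\sub(G)$ is homeomorphic to $\mc{Z}$. In particular, $\sub(G)$ has Cantor--Bendixson rank $\omega$.
\end{cor}

\end{document}
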